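\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}

\begin{document}

\title[Iterated endomorphism algebras]
{Iterated endomorphism algebras of complexes over triangular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"oer and Zimmermann showed that the endomorphism algebra of a complex
without self-extensions over a gentle algebra is gentle. We prove a converse.
Starting from any triangular algebra which is not gentle, one reaches a wild
algebra by forming such endomorphism algebras at most four times. Moreover,
a triangular algebra is gentle as soon as all algebras derived equivalent to
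it are biserial.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic.
Let $A$ be a finite-dimensional algebra and $D^b(A)$ the bounded derived
category of its finite-dimensional right modules. A complex $T$ in $D^b(A)$ is
{\it rigid} if $\Hom_{D^b(A)}(T,T[1])=0$. In this case we call
$\End_{D^b(A)}(T)$ a {\it transform} of $A$. By Rickard's theorem \cite{R},
every algebra derived equivalent to $A$ is a transform of $A$. There are
many others, since a rigid complex may have arbitrarily many
indecomposable summands.

Schr\"oer and Zimmermann \cite[Corollary 1.2]{SZ} proved that every transform
of a gentle algebra is gentle. Gentle algebras are tame \cite{BR}, so one can
repeat the operation indefinitely and never meet a wild algebra. They also
pointed out how few classes were known to be closed even under derived
equivalence. The two problems at the end of their paper have since been
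solved: gentle algebras are classified up to derived equivalence in
\cite{APS} and \cite{O}, and derived equivalent gentle algebras need not be
tilting-cotilting equivalent \cite{N}. Further classes closed under derived
equivalence have been found, notably the Brauer graph algebras \cite{AZ}.

We ask whether the phenomenon of \cite{SZ} occurs for any other tame
algebras. For {\it triangular} algebras, that is, basic algebras whose quiver
has no oriented cycles, the answer is no. This characterizes the gentle
algebras among them without any mention of relations.

Recall that an algebra is {\it gentle} if it is Morita equivalent to
$kQ/(\rho)$, where $\rho$ is a set of paths of length two and the following
conditions hold together with their duals:
\begin{enumerate}
\item[(1)] No vertex of $Q$ is the source of three arrows;
\item[(2)] For each arrow $\alpha$, at most one path $\alpha\beta$ of length
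two lies in $\rho$, and at most one lies outside $\rho$.
\end{enumerate}
An algebra is {\it biserial} if the radical of each indecomposable projective
left or right module is a sum of two uniserial modules whose intersection has
length at most one. We count representation-finite algebras as tame. By
Drozd's theorem, `wild' means `not tame'.

\begin{Thm}\label{main}
Let $A$ be a triangular algebra which is not gentle. Then there are algebras
$A=A_0,A_1,\ldots,A_m$ with $m\leq 4$ such that each $A_i$, $i\geq 1$, is a
transform of $A_{i-1}$, and $A_m$ is wild.
\end{Thm}

\begin{Cor}\label{maincor}
For a triangular algebra $A$ the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is gentle;
\item[(b)] $A$ belongs to a class of tame algebras which is closed under
transforms;
\item[(c)] Every algebra derived equivalent to $A$ is biserial.
\end{enumerate}
\end{Cor}

That (a) implies (b) and (c) is the result of \cite{SZ}. The closest earlier
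result in the opposite direction known to us is the theorem of Pogorza{\l}y
and Skowro\'nski \cite{PS} that $A$ is gentle if and only if its repetitive
algebra $RA$ is special biserial.

No classification of tame or derived tame algebras enters the proof. We
reduce instead to finitely many small algebras by means of the following
local criterion.

\begin{Thm}\label{four}
A triangular algebra $A$ is gentle if and only if $eAe$ is gentle for every
sum $e$ of at most four vertex idempotents.
\end{Thm}

The iteration in Theorem \ref{main} is necessary. If $RA$ is tame, then all
transforms of $A$ are tame, see Proposition \ref{onestep}.

The scope of these results is limited. They concern triangular algebras only,
so they do not determine all tame classes closed under transforms. They show
that \cite{SZ} is best possible in this setting, but they settle none of the
large conjectures on stable or derived equivalences.

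Section \ref{basics} fixes notation and collects the tools. The results above
are proved in Section \ref{proofs}, and Section \ref{examples} examines what
happens after a single step.

Paths are composed from left to right and maps from right to left, so that
$\End_A(A)=A$. We write $D=\Hom_k(-,k)$.

\section{Known facts on triangular algebras}\label{basics}

Let $A$ be triangular. Number its vertices $1,\ldots,n$ so that $e_iAe_j=0$
for $i>j$, and put $P_i=e_iA$. By a {\it subalgebra} we always mean an algebra
$eAe$, where $e$ is the sum of the $e_i$ over some set of vertices. For $i<j$
put
\[
V_{ij}=e_iAe_j,\qquad V_{ji}=DV_{ij},\qquad d_{ij}=d_{ji}=\dim V_{ij}.
\]
For $i<j<l$ the multiplication $V_{ij}\times V_{jl}\to V_{il}$ is the same as
a trilinear form
\[
t_{ijl}\colon V_{ij}\times V_{jl}\times V_{li}\longrightarrow k.
\]
We use the same symbol for this form in whatever order the three indices are
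written. The form is {\it non-degenerate} in one of its three spaces if no
non-zero vector of that space makes it vanish identically.

These data depend only on the cyclic order of the vertices. Reading the same
spaces and forms in the order $n<1<\cdots<n-1$ gives a triangular algebra
$A'$. Its new products are $(\varphi a)(b)=\varphi(ab)$ for
$\varphi\in V_{ni}$, $a\in V_{ij}$, $b\in V_{jn}$. This is the reflection of
Hughes and Waschb\"usch \cite{HW}. An algebra obtained by repeating this
operation is called a {\it rotation} of $A$. The next lemma is well known.

\begin{Lem}\label{rotation}
Every rotation of $A$ is derived equivalent to $A$.
\end{Lem}

\begin{proof}
The module $P_n$ is simple. For $i<n$ there is an exact sequence
\[
0\longrightarrow V_{in}\otimes P_n\longrightarrow P_i\longrightarrow
\overline{P}_i\longrightarrow 0
\]
with $\overline{P}_ie_n=0$. Hence $\Ext^*_A(P_n,\overline{P}_i)=0$, the space
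$\Ext^*_A(\overline{P}_j,\overline{P}_i)$ is $e_iAe_j$ in degree $0$, and
$\Ext^*_A(\overline{P}_i,P_n)$ is $DV_{in}$ in degree $1$. So
$P_n[1]\oplus\bigoplus_{i<n}\overline{P}_i$ is a tilting complex with
endomorphism algebra $A'$.
\end{proof}

A {\it piece} of $A$ is a subalgebra of a rotation of $A$. A piece of a piece
is again a piece. If $B$ is a piece of $A$, then $B$ has finite global
dimension, and by Lemma \ref{rotation} there is a fully faithful triangle
functor $D^b(B)\to D^b(A)$. Therefore $B$ and all transforms of $B$ are
transforms of $A$. Since summands of rigid complexes are rigid, a subalgebra
of a transform is also a transform.

The maximal non-zero paths of a gentle algebra are its permitted threads, and
they give the following reformulation of the definition. A triangular algebra
is gentle if and only if there is a family of sets of vertices, called
{\it threads}, with these properties:
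\begin{enumerate}
\item[(1)] Each thread has at least two elements, and each vertex lies in at
most two threads (the same set may occur twice in the family);
\item[(2)] For $i<j$ the space $V_{ij}$ has a basis $(b^\theta_{ij})$ indexed
by the threads $\theta$ containing $i$ and $j$, such that
$b^\theta_{ij}b^\theta_{jl}=b^\theta_{il}$, and
$b^\theta_{ij}b^{\theta'}_{jl}=0$ for $\theta\neq\theta'$.
\end{enumerate}
We call $(b^\theta_{ij})$ a {\it thread basis}. Its arrows are the
$b^\theta_{ij}$ with $i,j$ consecutive in $\theta$. Note that $t_{ijl}\neq 0$
if and only if $i,j,l$ lie on a common thread.

We need three standard facts on representation type.
\begin{enumerate}
\item[(T1)] The separated quiver of a tame algebra is a disjoint union of
Dynkin and Euclidean quivers. So an algebra is wild if its quiver contains a
double arrow together with a third arrow having the same source or the same
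target. It is also wild if its quiver contains arrows $w\to x$, $w\to y$,
$w\to z$, $x\to y$, $x\to z$ between four distinct vertices.
\item[(T2)] The Tits form of a tame triangular algebra is non-negative on
vectors with non-negative entries \cite{P}.
\item[(T3)] A Galois covering of a tame algebra is tame, and hence so are its
finite convex subcategories \cite{DS}.
\end{enumerate}

\section{Proof of the main result}\label{proofs}

We begin with the local criterion.

\begin{proof}[Proof of Theorem \ref{four}]
A thread basis of $A$ restricts to a thread basis of each subalgebra.
Conversely, suppose that all subalgebras with at most four vertices are
gentle. Then $d_{xy}\leq 2$ for all $x\neq y$.

Fix $x<y$ with $d_{xy}=2$. In a gentle subalgebra containing $x$ and $y$, the
threads through $x$ are the threads through $y$. So for any third vertex $z$
we have $d_{xz}=d_{yz}=:l(z)$. One argument of $t_{xyz}$ lies in $V_{xy}$ or
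in $DV_{xy}$. If $l(z)>0$, the values of this argument for which the remaining
bilinear form is degenerate make up $l(z)$ lines. Passing to annihilators in
the case of $DV_{xy}$, we get a set $L(z)$ of lines in $V_{xy}$ which depends
on no choices. Put $L(z)=\emptyset$ if $l(z)=0$.

In any thread basis of a subalgebra containing $x,y,z$, with threads
$\theta,\theta'$ through $x$ and $y$, this set looks as follows. If $l(z)=2$,
it consists of both basis lines. If $z$ lies on $\theta$ only, it consists of
$kb^\theta_{xy}$ when $x<z<y$, and of $kb^{\theta'}_{xy}$ otherwise.

We claim that $\bigcup_z L(z)$ has at most two elements. If $l(z)=2$ for some
$z$, then the subalgebras on $\{x,y,z,z'\}$ show that $L(z')\subseteq L(z)$
for all $z'$. Otherwise, suppose that $z_1,z_2,z_3$ give three different
lines. For $i\neq j$ write $z_i\sim z_j$ if $t_{xz_iz_j}\neq 0$. In the
subalgebra on $\{x,z_1,z_2,z_3\}$ each $z_i$ shares exactly one thread with
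$x$. Hence $\sim$ defines an equivalence relation with at most two classes.
On the other hand $L(z_i)\neq L(z_j)$, so the subalgebra on $\{x,y,z_i,z_j\}$
shows that $z_i\sim z_j$ if and only if exactly one of $z_i,z_j$ lies between
$x$ and $y$. If all or none of the $z_i$ lie between $x$ and $y$, there are
three classes. In the other cases $\sim$ is not transitive. This proves the
claim.

Now choose a basis of each $V_{xy}$, $x<y$, which in case $d_{xy}=2$ contains
a generator of each line in $\bigcup_zL(z)$. Let $\mathcal{B}$ be the union of
these bases. We show that for each subalgebra $B$ with at most four vertices,
$\mathcal{B}\cap B$ is a thread basis up to scalars.

Start with any thread basis of $B$. Consider vertices $x<y$ of $B$ lying on
two threads $\theta,\theta'$, and the lines in $L(z)$ for the other vertices
$z$ of $B$. If there are two such lines, the two bases of $V_{xy}$ agree up to
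scalars. If there is none, then $x$ and $y$ form a Kronecker block of $B$, and
any basis of $V_{xy}$ will do. Suppose that $kb^\theta_{xy}$ is the only one.
Then $\theta$ begins in $x$ and ends in $y$, and $\theta'$ has no vertex
strictly between them. Thus $b^\theta_{xy}$ is annihilated by $\rad B$ on both
sides, and $b^{\theta'}_{xy}$ is an arrow. Adding a multiple of
$b^\theta_{xy}$ to $b^{\theta'}_{xy}$ leaves the multiplication table
unchanged, so we can again make the two bases agree up to scalars.

In particular, a product of elements of $\mathcal{B}$ is a scalar multiple of
an element of $\mathcal{B}$. The elements of $\mathcal{B}$ outside $\rad^2A$
can therefore serve as the arrows of the quiver $Q$ of $A$. Let $\rho$ be the
set of paths of length two which vanish in $A$. An arrow of $A$ is an arrow of
each subalgebra containing its end points, and a violation of the conditions
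for gentleness involves at most four vertices. So $kQ/(\rho)$ is gentle.

It remains to prove that $kQ/(\rho)\to A$ is injective. If
$f,g,h\in\mathcal{B}$ satisfy $fg\neq 0\neq gh$, they belong to one thread of
the subalgebra on their end points, and so $fgh\neq 0$. By induction, each
path without a subpath in $\rho$ is non-zero in $A$.

Suppose that two such paths $\alpha p$ and $\alpha'p'$, with first arrows
$\alpha$ and $\alpha'$, are proportional in $A$. If one of them is an arrow,
they are equal. Otherwise consider the subalgebra on their two common end
points and the targets of $\alpha$ and $\alpha'$. There $\alpha,p,\alpha',p'$
belong to one thread. Hence $\alpha=\alpha'$, and $p$ is proportional to $p'$.
By induction $p=p'$. So distinct non-zero paths of positive length are sent to
non-zero multiples of distinct elements of $\mathcal{B}$.
\end{proof}

Next we determine the small algebras which are not gentle. Let $W$ be the
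algebra with quiver $x\rightrightarrows y\rightrightarrows z$, where both
pairs of arrows are called $u,v$, and with relations $uv=vu$ and $vv=0$. Its
multiplication $V_{xy}\times V_{yz}\to V_{xz}$ is that of
$k[\varepsilon]/(\varepsilon^2)$.

\begin{Lem}\label{W}
The algebra $W$ is wild.
\end{Lem}

\begin{proof}
Giving $u$ degree $0$ and $v$ degree $1$ defines a Galois covering with
vertices $x_i,y_i,z_i$, $i\in\mathbb{Z}$. It has arrows from $x_i$ to $y_i$
and $y_{i+1}$, and from $y_i$ to $z_i$ and $z_{i+1}$. There is one relation
from $x_i$ to $z_{i+1}$ and one from $x_i$ to $z_{i+2}$. The vertices with
$|i|\leq 2$ form a convex subcategory. Take the dimension vector with entries
$(0,2,4,2,0)$ at the $x_i$ and at the $z_i$, and $(1,4,6,4,1)$ at the $y_i$.
The Tits form has the value $118-140+20=-2$ on it. Now apply (T2) and (T3).
\end{proof}

\begin{Lem}\label{three}
Let $A$ be a triangular algebra without wild pieces. Then $d_{xy}\leq 2$ for
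all $x\neq y$. If $d_{xy}=2$ and $z$ is a third vertex, then
$d_{xz}=d_{yz}=:l$. If $l=1$, then $t_{xyz}\neq 0$. If $l=2$, then $t_{xyz}$
is given in suitable bases by the multiplication of $k\times k$. In
particular, all subalgebras with at most three vertices are gentle.
\end{Lem}

\begin{proof}
The first claim follows from (T1). Let $d_{xy}=2$. After passing to a piece
and possibly exchanging the names of $x$ and $y$, the vertices are $x<y<z$.
By (T1) there is no arrow $x\to z$, so $t=t_{xyz}$ is non-degenerate in
$V_{zx}$. Likewise the rotation $z<x<y$ has no arrow $z\to y$, so $t$ is
non-degenerate in $V_{yz}$. In particular $d_{xz}=0$ if and only if
$d_{yz}=0$, and otherwise $t\neq 0$.

If $\{d_{xz},d_{yz}\}=\{1,2\}$, one of these two rotations is the path algebra
of $x\rightrightarrows y\to z$ or of $z\to x\rightrightarrows y$. Both are
wild. Hence $d_{xz}=d_{yz}$.

Let $l=2$. By symmetry $t$ is non-degenerate in all three spaces. It is thus a
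two-dimensional space of $2\times 2$ matrices which have neither a common
kernel nor images in a common line. Such a space contains an invertible
matrix. In suitable bases it is spanned by the identity and a non-scalar
matrix in Jordan form. So $t$ comes from $k\times k$ or from
$k[\varepsilon]/(\varepsilon^2)$, and Lemma \ref{W} excludes the second case.

In each of these cases, and also when all three dimensions are at most one,
the three vertices carry an obvious thread basis.
\end{proof}

We now define nine algebras with vertices $1,2,3,4$. The algebras $\Gamma_i$
have arrows $\alpha_j\colon 1\to j$ for $j=2,3,4$, and all paths of length two
starting in $1$ are zero. Their further arrows and relations are:
\[
\begin{array}{lll}
\Gamma_0: & \text{none};\\
\Gamma_1: & \beta\colon 2\to 3;\\
\Gamma_2: & \beta\colon 2\to 3,\ \gamma\colon 3\to 4;\\
\Gamma_3: & \beta\colon 2\to 3,\ \gamma\colon 3\to 4, & \beta\gamma=0.
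\end{array}
\]
The algebras $\Delta_i$ have arrows $a\colon 1\to 2$, $b\colon 2\to 3$ and
$h\colon 2\to 4$. Their further arrows and relations are:
\[
\begin{array}{lll}
\Delta_0: & \text{none};\\
\Delta_1: & c\colon 3\to 4, & bc=0;\\
\Delta_2: & q\colon 1\to 2, & qb=0,\ qh=0;\\
\Delta_3: & c\colon 3\to 4,\ q\colon 1\to 3, & bc=0,\ ah=qc;\\
\Delta_4: & c\colon 3\to 4,\ q\colon 1\to 3, & abc=0,\ ah=qc.
\end{array}
\]

\begin{Prop}\label{list}
Let $A$ be a triangular algebra which is not gentle. Then some piece of $A$ is
wild or isomorphic to one of
$\Gamma_0,\ldots,\Gamma_3,\Delta_0,\ldots,\Delta_4$.
\end{Prop}

\begin{proof}
Suppose that no piece is wild. By Theorem \ref{four} and Lemma \ref{three} we
may assume that $A$ has exactly four vertices. A rotation of a gentle algebra
is gentle, with the same threads, so we may rotate $A$ freely. We write $123$
for the set $\{1,2,3\}$, and so on.

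\medskip
{\it Case 1: all $d_{ij}\leq 1$.}
Call a triple of vertices {\it full} if its form is non-zero. By
associativity, $V_{12}V_{23}V_{34}\neq 0$ if and only if $123$ and $134$ are
full, and also if and only if $124$ and $234$ are full. In that case $A$ is
hereditary of type $\mathbb{A}_4$, hence gentle. So each of these two pairs
contains at most one full triple.

If there are two full triples, they share two cyclically adjacent vertices.
After a rotation they are $123$ and $124$. Then $A$ is $\Delta_0$ or
$\Delta_1$, according as $d_{34}$ is $0$ or $1$.

Suppose that there is at most one full triple. Take as threads this triple, if
it exists, and all pairs $\{i,j\}$ with $d_{ij}=1$ not contained in it. Since
$A$ is not gentle, some vertex lies in three of these sets, and we rotate so
that it is the vertex $1$. There are then arrows from $1$ to $2$, $3$ and $4$,
and no full triple contains $1$. If there are arrows $2\to 3$ and $2\to 4$,
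then $A$ is wild by (T1). If there are arrows $2\to 4$ and $3\to 4$, then the
opposite of the rotation $2<3<4<1$ is wild by (T1). Hence the quiver on
$\{2,3,4\}$ has at most one arrow or equals $2\to 3\to 4$. Thus $A$ is
isomorphic to some $\Gamma_i$.

\medskip
{\it Case 2: there are three vertices with $d_{ij}=2$ for any two of them.}
We show that this does not occur. We may take the vertices to be $1,2,3$. By
Lemma \ref{three} there are bases $u_1,u_2$ of $V_{12}$ and $v_1,v_2$ of
$V_{23}$ such that $u_1v_2=u_2v_1=0$ and the $u_iv_i$ form a basis of
$V_{13}$. Moreover $d_{14}=d_{24}=d_{34}=:l$. If $l=0$, then $A$ is gentle.

Let $l=1$ and $V_{34}=kg$. As $t_{134}\neq 0$, we may assume $u_1v_1g\neq 0$.
Then $u_1$ acts injectively on $V_{24}=kv_1g$, so $v_2g=0$. Hence $A$ is
gentle with threads $1234$ and $123$.

Let $l=2$. Both $u_iv_i$ act non-trivially on $V_{34}$. Since
$u_1v_2=u_2v_1=0$, the maps $v_i\colon V_{34}\to V_{24}$ have rank one. Their
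kernels differ, because $t_{234}$ is non-degenerate. Choose a basis $g_1,g_2$
of $V_{34}$ with $v_1g_2=v_2g_1=0$. Then the $v_ig_i$ span $V_{24}$ and the
$u_iv_ig_i$ span $V_{14}$. So $A$ is gentle, with two threads $1234$.

\medskip
In the remaining cases there is a pair $x,y$ with $d_{xy}=2$, and
$d_{xz}=d_{yz}\leq 1$ for both other vertices $z$. Suppose that this number is
$0$ for one of them, say $z$, and let $z'$ be the fourth vertex. If
$d_{zz'}=2$, then $A$ is a product of two Kronecker algebras by Lemma
\ref{three}. If $d_{zz'}\leq 1$, take the threads of the subalgebra on
$\{x,y,z'\}$, of which at most one contains $z'$, and add $\{z,z'\}$ if
$d_{zz'}=1$. In both situations $A$ is gentle. So the four dimensions between
$\{x,y\}$ and the other two vertices all equal $1$. Up to rotation,
$\{x,y\}$ is $12$ or $13$.

\medskip
{\it Case 3: $\{x,y\}=12$.}
Fix bases of $V_{13},V_{14},V_{23},V_{24}$. Then $t_{123}$ and $t_{124}$
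become non-zero linear forms $\varphi$ and $\psi$ on $V_{12}$, while $t_{134}$
and $t_{234}$ become linear forms $\lambda$ and $\mu$ on $V_{34}$.
Associativity says that $\varphi\otimes\lambda=\psi\otimes\mu$.

If $\lambda\neq 0$, then $\ker\varphi=\ker\psi$ and $\ker\lambda=\ker\mu$. So
$A$ is gentle, with threads $1234$, $12$ and, if $d_{34}=2$, also $34$. Hence
$\lambda=\mu=0$, and $d_{34}\leq 1$ by Lemma \ref{three}. If $\varphi$ and
$\psi$ are independent, then $A$ is gentle with threads $123$, $124$ and
possibly $34$. Thus they are proportional.

If $d_{34}=0$, then $A\simeq\Delta_2$. If $d_{34}=1$, consider the rotation
$2<3<4<1$. The products $V_{23}V_{31}$ and $V_{24}V_{41}$ span only the line
$k\varphi$ in $V_{21}$. So there are arrows from $2$ to $3,4,1$ and from $3$
to $4,1$. This rotation is wild by (T1), a contradiction.

\medskip
{\it Case 4: $\{x,y\}=13$.}
Let $V_{12}=ka$, $V_{23}=kb$ and $V_{34}=kc$. By Lemma \ref{three} we have
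$ab\neq 0$ and $V_{13}c\neq 0$. If $abc\neq 0$, then $A$ is gentle with
threads $1234$, $13$ and, if $d_{24}=2$, also $24$. The basis elements of the
short threads are taken in the annihilators of $c$ and of $a$. So $abc=0$.
Choose $q\in V_{13}$ with $qc\neq 0$.

If $aV_{24}=0$ and $bc=0$, then $d_{24}\leq 1$ by Lemma \ref{three}, and $A$
is gentle with threads $123$, $134$ and possibly $24$. So $t_{124}\neq 0$ or
$t_{234}\neq 0$. Rotating twice exchanges these two forms and keeps us in Case
4. We may therefore assume that $ah=qc$ for some $h\in V_{24}$.

If $bc=0$, then $d_{24}=1$ by Lemma \ref{three}, and $A\simeq\Delta_3$. If
$bc\neq 0$, then $bc$ and $h$ are independent because $abc=0\neq ah$. They
form a basis of $V_{24}$, and $A\simeq\Delta_4$.
\end{proof}

To continue from these nine algebras we need rigid complexes which are not
partial tilting complexes. For a right $A$-module $N$ let $A[N]$ be the
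one-point extension. It has a new source $0$, with $V_{0i}=Ne_i$. The module
in the next lemma is a higher Auslander--Reiten translate in the sense of
Iyama \cite{I}.

\begin{Lem}\label{extension}
Let $A$ be triangular, let $S$ be a simple left $A$-module of projective
dimension $d\geq 2$, and put $N=\Ext^d_{A^{\rm op}}(S,A)$. Then $A[N]$ is a
transform of $A$.
\end{Lem}

\begin{proof}
Let $Z={\rm R}\!\Hom_{A^{\rm op}}(S,A)[d]$. The duality between perfect
complexes of left and of right modules gives
\begin{align*}
\Hom(Z,Z[i])&\simeq\Ext^i_{A^{\rm op}}(S,S),\\
\Hom(A,Z[i])&\simeq\Ext^{d+i}_{A^{\rm op}}(S,A),\\
\Hom(Z,A[i])&\simeq\Hom_{D^b(A^{\rm op})}(A,S[i-d]).
\end{align*}
For $i=1$ all three spaces vanish. For $i=0$ they are $k$, $N$ and $0$. So
$A\oplus Z$ is rigid with endomorphism algebra $A[N]$.
\end{proof}

\begin{Lem}\label{reduce}
Each of $\Gamma_1,\Delta_1,\Delta_2$ has a transform which is hereditary of
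type $\mathbb{D}_4$. Each of $\Gamma_2,\Gamma_3,\Delta_3$ has the transform
$\Delta_1$. The algebra $\Delta_4$ has the transform $W$.
\end{Lem}

\begin{proof}
We apply Lemma \ref{extension} and pass to a subalgebra of $A[N]$. Let $S_j$
be the simple left module at $j$. For the five monomial algebras the syzygies
are direct sums of left ideals generated by arrows. The following table gives
the last non-zero syzygy, the resulting module $N$, and the subalgebra we use.
\[
\begin{array}{c|c|c|c|c|c|c}
A & S & d & \Omega^dS & N & \text{vertices} & \text{subalgebra}\\ \hline
\Gamma_1 & S_3 & 2 & A\alpha_2 & e_1A/\alpha_2A & 0,1,3,4 & \Delta_0\\
\Gamma_2 & S_4 & 2 & A\alpha_3 & e_1A/\alpha_3A & 0,1,2,4 & \Delta_1\\
\Gamma_3 & S_4 & 3 & A\alpha_2 & e_1A/\alpha_2A & 0,1,3,4 & \Delta_1\\
\Delta_1 & S_4 & 2 & Ab & e_2A/bA & 0,1,2,4 & \Delta_0^{\rm op}\\
\Delta_2 & S_4 & 2 & Aq & e_1A/qA & 0,1,3,4 & \Delta_0
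\end{array}
\]

For $\Delta_3$ and $\Delta_4$ take $S=S_4$. Then $\Omega^2S$ is the kernel of
the map $Ae_3\oplus Ae_2\to Ae_4$ which sends $(f,g)$ to $fc+gh$.

For $\Delta_3$ this kernel is $A(b,0)\oplus A(q,-a)\simeq Ae_2\oplus Ae_1$. So
$d=2$, and $N$ has generators $s=se_2$ and $r=re_1$ with defining relations
$sb+rq=0$ and $ra=0$. The spaces $Ne_2$, $Ne_3$, $Ne_4$ have the bases $s$,
$sb$, $sh$, respectively. Hence the subalgebra of $A[N]$ on $0,2,3,4$ is
$\Delta_1$.

For $\Delta_4$ the kernel is $A(ab,0)\oplus A(q,-a)\simeq(Ae_1)^2$. So $d=2$,
and $N$ has generators $s=se_1$ and $r=re_1$ with defining relations
$sab+rq=0$ and $ra=0$. Consider the subalgebra on $0,1,3$. The spaces
$V_{01}$, $V_{13}$, $V_{03}$ have the bases $(s,-r)$, $(q,ab)$, $(sq,sab)$,
and we have $(-r)q=s(ab)$ and $(-r)(ab)=0$. This subalgebra is $W$.
\end{proof}

Let $\Lambda_n$ be the path algebra of $1\to 2\to\cdots\to n$ modulo all paths
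of length three. The complex in the next proof is the one which defines the
cluster repetitive algebra of Assem, Br\"ustle and Schiffler \cite{ABS}.

\begin{Lem}\label{D4}
A hereditary algebra of type $\mathbb{D}_4$ has the transform $\Lambda_{12}$,
and $\Lambda_{12}$ is derived equivalent to a wild algebra.
\end{Lem}

\begin{proof}
The hereditary algebras of type $\mathbb{D}_4$ are derived equivalent to each
other \cite{H}, and $\Lambda_4$ is a rotation of $\Delta_0$. So we may work
with $A=\Lambda_4$, which has global dimension two. Let
$F={\rm R}\!\Hom_A(DA,-)[2]$, an autoequivalence of $D^b(A)$, and put
\[
T=A\oplus FA\oplus F^2A.
\]
The complexes $F^{-1}A=DA[-2]$ and $F^{-2}A=(DA\otimes^{\rm L}_ADA)[-4]$ have
cohomology only in degrees $\geq 2$. The complexes $FA$ and
$F^2A=FA\otimes^{\rm L}_AFA$ have cohomology only in degrees $\leq 0$. Thus
$T$ is rigid. Moreover $H^0(FA)=X$ and $H^0(F^2A)=X\otimes_AX$, where
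$X=\Ext^2_A(DA,A)$.

Write $I_j=D(Ae_j)$. The modules $P_1$ and $P_2$ are injective. The minimal
injective resolutions of $P_3$ and $P_4$ are $I_4\to I_2\to I_1$ and
$I_4\to I_3\to I_1$. Hence
\[
e_1X=e_2X=0,\qquad e_3X=P_1/\rad P_1,\qquad e_4X=P_1/\rad^2P_1.
\]
In particular $X\otimes_AX=0$. The arrow $3\to 4$ maps $e_4X$ onto $e_3X$,
because $P_3/P_4$ has injective dimension one.

List the vertices of $\End(T)$ by taking those of $F^2A$, of $FA$ and of $A$
in turn. We have shown that for $i<j$ the space $V_{ij}$ has dimension one if
$j-i\leq 2$ and is zero otherwise, and that $V_{i,i+1}V_{i+1,i+2}\neq 0$. So
$\End(T)\simeq\Lambda_{12}$.

Ladkani \cite{L} proved that the linearly oriented path algebra with $mn$
vertices, modulo the paths of length $m+1$, is derived equivalent to
$k\mathbb{A}_m\otimes k\mathbb{A}_n$ with linear orientations. So
$\Lambda_{12}$ is derived equivalent to the commutative ladder with two rows
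of six vertices. Let its arrows point to the right and downwards. On
\[
\begin{pmatrix}0&2&4&4&2&1\\2&4&4&2&0&0\end{pmatrix}
\]
the Tits form has the value $81-98+16=-1$. By (T2) the ladder is wild.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be a piece of $A$ as in Proposition \ref{list}. Recall that $B$ and
all its transforms are transforms of $A$. So one step suffices if $B$ is wild.
By Lemmas \ref{reduce} and \ref{W}, one step also suffices if
$B\simeq\Delta_4$.

The algebras $\Gamma_0$ and $\Delta_0$ are hereditary of type $\mathbb{D}_4$.
From each of the other six, Lemma \ref{reduce} leads to such an algebra in at
most two steps. By Lemma \ref{D4}, two further steps give a wild algebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Gentle algebras are tame and biserial, so (a) implies (b) and (c) by
\cite[Corollary 1.2]{SZ}. Theorem \ref{main} shows that (b) implies (a).

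Assume (c). By Lemma \ref{rotation} all rotations of $A$ are biserial.
Multiplication by an idempotent is exact and takes uniserial modules to
uniserial modules, so all pieces of $A$ are biserial. Biserial algebras are
tame \cite{CB}. By Proposition \ref{list} it is therefore enough to see that
none of the nine algebras is biserial.

For $\Gamma_i$ the module $\rad P_1$ is semisimple of length three. For
$\Delta_i$, every element of $V_{12}$ with non-zero coefficient at $a$
generates a submodule whose socle is non-zero at both $3$ and $4$. Such an
element lies in no uniserial submodule. Hence $\rad P_1$ is not a sum of
uniserial modules.
\end{proof}

\section{Examples and remarks}\label{examples}

A single step does not distinguish gentle algebras from the other algebras
with tame repetitive algebra. The proof combines two known ideas. The density
of $\Ext^1(M,-)$ is familiar from cluster tilting theory, see \cite{DL}, and
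one-parameter families are transferred in the spirit of \cite{K}.

\begin{Prop}\label{onestep}
Let $R$ be a tame self-injective algebra or a tame repetitive algebra, and let
$M$ be an $R$-module with $\Ext^1_R(M,M)=0$. Then $E=\sEnd_R(M)$ is tame. In
particular, if $RA$ is tame, then every transform of $A$ is tame.
\end{Prop}

\begin{proof}
Let $X$ be an indecomposable $E$-module of dimension $d$. Choose a
presentation $E^a\to E^d\to X\to 0$ with $a\leq d\dim E$, and lift its matrix
to a map $M^a\to M^d$. Adding copies of a projective cover $P\to M$ gives an
exact sequence
\[
0\longrightarrow K\longrightarrow M^a\oplus P^d\longrightarrow
M^d\longrightarrow 0.
\]
Since $\Ext^1_R(M,M\oplus P)=0$, we get $\Ext^1_R(M,K)\simeq X$. Hence
$X\simeq\Ext^1_R(M,Y)$ for an indecomposable summand $Y$ of $K$. For fixed $d$
only finitely many dimension vectors are possible for $Y$. So, with finitely
many exceptions, $Y$ has the form $L/(t-\lambda)L$. Here $\lambda\in k$, and
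$L$ is one of finitely many $k[t]$-$R$-bimodules which are free of finite rank
over $k[t]$.

The groups $\Ext^*_R(M,L)$ are the cohomology of a complex of finitely
generated free $k[t]$-modules. Let $L'$ be the $k[t]$-$E$-bimodule
$\Ext^1_R(M,L)$ modulo its torsion. By the universal coefficient theorem,
\[
\Ext^1_R(M,L/(t-\lambda)L)\simeq L'/(t-\lambda)L'
\]
for almost all $\lambda$. Thus $E$ is tame. The last statement follows as in
\cite{SZ} from Happel's fully faithful triangle functor
$D^b(A)\to\underline{\rm mod}(RA)$, see \cite{H}.
\end{proof}

\paragraph{\bf Example 1}
Let $A$ be hereditary of type $\mathbb{D}_4$. Then $RA$ is locally
representation-finite, so all transforms of $A$ are tame. By Lemma \ref{D4}
one of them has a wild transform. Thus exactly two steps are needed for $A$.

\vspace{0.4cm}

\paragraph{\bf Example 2}
The main theorem of \cite{SZ} does not assume self-injectivity, but
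Proposition \ref{onestep} fails without it, even in finite representation
type. Let $R$ have the arrows
\[
0\to i,\qquad i\to 3,\qquad i\to i'\quad(i=1,2),\qquad 4\to 3,
\]
and let both paths from $0$ to $3$ be zero.

Restrict an $R$-module to the quiver of type $\mathbb{E}_6$ obtained by
deleting $0$. On the indecomposable summands which are non-zero at $3$, the
arrows $1\to 3$ and $2\to 3$ act injectively. So the images of the arrows
starting in $0$ lie in the other summands. Hence every indecomposable
$R$-module vanishes at $0$ or at $3$, and $R$ is representation-finite by
Gabriel's theorem.

Let $I$ be the indecomposable injective module at $3$, let
$N=P_0/\rad^2P_0$, and let $S$ be the simple module at $4$. The syzygies of
these modules are supported on $\{3,1',2'\}$, where $N$ and $S$ vanish. So
$M=I\oplus N\oplus S$ satisfies $\Ext^1_R(M,M)=0$. The three summands have
only scalar endomorphisms. The only other maps between them form
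$\Hom_R(I,N)=k^2$ and $\Hom_R(I,S)=k$, and we have $\Hom_R(I,R)=0$. Therefore
$\sEnd_R(M)$ is wild by (T1).

\vspace{0.4cm}

\paragraph{\bf Remark}
Corollary \ref{maincor} extends at once to algebras derived equivalent to
triangular ones. We do not know whether it holds for all algebras of finite
global dimension. Rotations need a sink, and the proof of Theorem \ref{four}
uses the absence of oriented cycles. We also do not know whether the bound
four in Theorem \ref{main} is optimal.

\end{document}
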